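# Short proofs of the Balogh–Züst theorems on Hölder curves and box-counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each $1\le d<2$, Balogh and Züst constructed a compact planar set of lower box dimension zero, with covering numbers $o(\varepsilon^{-d})$, that cannot be covered by countably many $1/d$-Hölder curves. We give a one-page proof that treats all $d$ at once. The set is given by a closed formula, and Jones's traveling salesman theorem is replaced by the observation that certain time intervals are disjoint. The proof also shows that the set carries a probability measure vanishing on every $1/d$-Hölder curve. We then prove their companion covering theorem by writing down the time at which the curve visits each point of a dense set.

## 1. Introduction

Let $(X,\rho)$ be a metric space and $d\ge1$. A *$1/d$-Hölder curve* is the image of a map $f:[0,1]\to X$ satisfying $\rho(f(s),f(t))\le H|s-t|^{1/d}$ for some $H>0$. The space is *quasiconvex* if, for some $C\ge1$, any two points $x,y$ are joined by a path of length at most $C\rho(x,y)$.

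Let $N(S,\varepsilon)$ be the least number of closed balls of radius $\varepsilon$ that cover $S$. The lower box dimension of $S$ is
$$\underline{\dim}_{\rm box}S=\liminf_{\varepsilon\downarrow0}\frac{\log N(S,\varepsilon)}{\log(1/\varepsilon)}.$$
On $\mathbb R^2$ we use the maximum norm. The choice of norm does not affect any of the theorems.

We prove both theorems of Balogh and Züst [BZ] at full strength.

**Theorem 1** ([BZ, Theorem 1.4]). *For every $1\le d<2$ there is a compact set $K\subset\mathbb R^2$ with*
$$\dim_{\rm H}K=\underline{\dim}_{\rm box}K=0\qquad\text{and}\qquad\lim_{\varepsilon\downarrow0}N(K,\varepsilon)\,\varepsilon^d=0$$
*that cannot be covered by countably many $1/d$-Hölder curves.*

**Theorem 2** ([BZ, Theorem 1.2]). *Let $Y$ be a subset of a complete quasiconvex metric space $X$, and let $d\ge1$. If*
$$\sum_{k\ge0}N(Y,\varepsilon_02^{-k})\,2^{-kd}<\infty\tag{D}$$
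*for some $\varepsilon_0>0$, then $Y$ is contained in a $1/d$-Hölder curve in $X$.*

### Previous work

The only earlier proof of Theorem 1 that we know is the original one. It has four stages.

1. A four-corner Cantor set is built from recursively defined blocks of scales, and its side lengths are estimated.
2. Its $\beta$-numbers are bounded below, and Jones's theorem [J] shows that no rectifiable curve contains it.
3. A nested-squares argument passes from one curve to countably many.
4. The case $d>1$ is reduced to $d=1$, using a second Cantor set, a bi-Hölder map and Lipschitz extension.

Several other results are close. Martín and Mattila [MM] showed that a self-similar set of dimension $d$ with disjoint pieces meets every $1/d$-Hölder curve in an $\mathcal H^d$-null set. Badger, Naples and Vellis [BNV, §9.3] constructed a countable compact set lying in no single $1/d$-Hölder curve. For $d=1$, Ivrii and Vu [IV, Theorem 4.1] recently proved that (D) characterizes the closed sets lying on a rectifiable curve, among subsets of a compact set that is uniformly porous on lines. Their proof of necessity also uses Jones's theorem.

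The proof of Theorem 2 in [BZ] constructs a metric tree as a Gromov–Hausdorff limit and maps it into $X$. One must then parametrize the tree. In Euclidean space, the theorem follows from earlier work of Badger and Vellis [BV, Theorem 2.3], who take a limit of piecewise linear tours with prescribed pauses. A stronger Euclidean result is in [BNV], and a short proof for $d=1$ in Euclidean space is in [IV, Lemma 2.1].

The most elementary general argument we know is that of Balka and Keleti [BK, Theorems 3.3 and 3.4], which gives a Hölder map on a compact subset of the line. They order the branches of a tree of nets using König's lemma, bound the $d$-variation of ordered finite subsets, parametrize those subsets, and pass to a limit by a diagonal argument.

### What is new

The contribution is the two proofs.

* **Theorem 1.** Formula (1) replaces the recursion and side-length estimates of stage 1. A single disjointness observation, followed by countable subadditivity of a measure, replaces stages 2–4. This also gives a stronger conclusion: *$K$ carries a Borel probability measure that vanishes on every $1/d$-Hölder curve.*
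* **Theorem 2.** Formula (7) gives the parametrization directly, and (D) says that it takes finite time. No approximating curves, variation functional or subsequences are needed.

Together the proofs show that (D) is also necessary for subsets of $K$, for every $1\le d<2$ (Corollary 3).

Some ideas are borrowed. From [BZ] we keep the idea of a four-corner set with occasional drastic contractions, tuned to produce the harmonic series. Step 3 of Section 2 is the same kind of deduction as [IV, Corollary 4.2]. Ordering a tree of nets is used in [BK], and the gap filling in Section 3 is standard. The proofs use no result from the papers cited.

## 2. Proof of Theorem 1

**The set.** Since $d<2$, we can fix $\lambda$ with $4^{-1/d}<\lambda<\frac12$. Put $q=4\lambda^d>1$ and $c=1-2\lambda>0$. For $k\ge1$, let $n=n(k)$ be the least positive integer with $n!\ge k$, and define
$$r_k=\frac{\lambda^k}{(n\,q^{n!})^{1/d}},\qquad K=\Big\{\sum_{k\ge1}r_ke_k:\ e_k\in\{0,1\}^2\Big\}.\tag{1}$$
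The denominator is nondecreasing in $k$, so $r_{k+1}\le\lambda r_k$ and $\sum_{j>k}r_j\le2r_{k+1}$. Also $4^kr_k^d=q^{k-n!}/n\le1/n$, with equality when $k=n!$. Hence
$$4^kr_k^d\to0\qquad\text{and}\qquad\sum_k4^kr_k^d=\infty.\tag{2}$$

A *$k$-cell* is one of the $4^k$ subsets of $K$ obtained by fixing the digits $e_1,\dots,e_k$. The set $K$ and its cells are compact, being continuous images of products of finite sets. We need two facts about cells.

**(a)** *Each $k$-cell lies in a ball of radius $r_{k+1}$.* Indeed, it lies in a square of side $\sum_{j>k}r_j\le2r_{k+1}$.

**(b)** *Distinct $k$-cells are at distance at least $cr_k$.* Indeed, if the digits of two points first differ at an index $j\le k$, then their distance is at least $r_j-2r_{j+1}\ge cr_j\ge cr_k$.

**Step 1: $K$ is small.** If $r_{k+1}\le\varepsilon<r_k$, then (a) gives $N(K,\varepsilon)\varepsilon^d\le4^kr_k^d$. By (2), this tends to $0$ as $\varepsilon\downarrow0$.

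If $k=n!$, then $n(k+1)=n+1$, so $r_{k+1}\le q^{-(n+1)!/d}=q^{-(n+1)k/d}$. For these $k$,
$$\frac{\log N(K,r_{k+1})}{\log(1/r_{k+1})}\le\frac{d\log4}{(n+1)\log q}\longrightarrow0 .$$
Thus $\underline{\dim}_{\rm box}K=0$. Hausdorff dimension never exceeds lower box dimension, so $\dim_{\rm H}K=0$.

**Step 2: entering a new cell takes time.** Let $f:[0,1]\to\mathbb R^2$ satisfy $|f(s)-f(t)|\le H|s-t|^{1/d}$. Let $m_k$ be the number of $k$-cells that meet $\Gamma=f([0,1])$. We claim that
$$\sum_km_kr_k^d<\infty.\tag{3}$$

Put $\delta_k=(cr_k/H)^d$, so that $\delta_{k+1}\le\delta_k/2$. For every $k\ge1$ and every $k$-cell $Q$ that meets $\Gamma$, define
$$t_Q=\min f^{-1}(Q),\qquad J_Q=(t_Q-\delta_k,\ t_Q-\delta_k/2).$$
We show that these intervals, taken over all cells of all levels, are pairwise disjoint.

Let $s\in J_Q$, and let $t\in[0,1]$ satisfy $s\le t<t_Q$. Then $f(t)\notin Q$, by the definition of $t_Q$. Also $|f(t)-f(t_Q)|<H\delta_k^{1/d}=cr_k$, so by (b) the point $f(t)$ lies in no other $k$-cell. Therefore *$t_Q$ is the first time after $s$ at which $f$ is in $K$.*

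So $s$ determines $t_Q$. It then determines $k$, because $t_Q-s\in(\delta_k/2,\delta_k)$ and these ranges are disjoint for different $k$. Finally it determines $Q$, the $k$-cell containing $f(t_Q)$. This proves disjointness.

All the intervals lie in $[-\delta_1,1]$. Adding their lengths gives $\sum_km_k\delta_k/2\le1+\delta_1$, which proves (3).

**Step 3: countably many curves.** Let $\mu$ be the distribution of $\sum r_ke_k$ when the digits are independent and uniform. Each $k$-cell has mass $4^{-k}$, so $4^k\mu(\Gamma)\le m_k$. By (3),
$$\sum_k\mu(\Gamma)\,4^kr_k^d\le\sum_km_kr_k^d<\infty .$$
By (2), this forces $\mu(\Gamma)=0$. Thus every $1/d$-Hölder curve is $\mu$-null. Since $\mu(K)=1$, countably many such curves cannot cover $K$. ∎

## 3. Proof of Theorem 2

Assume $Y\ne\emptyset$ and put $\varepsilon_k=\varepsilon_02^{-k}$. By (D), every $N(Y,\varepsilon_k)$ is finite. In particular, $Y$ is bounded.

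**Step 1: numbered nets.** Choose successively $E_0\subset E_1\subset\cdots\subset Y$, where $E_k$ is maximal among subsets of $Y$ whose points are more than $2\varepsilon_k$ apart. A ball of radius $\varepsilon_k$ contains at most one point of such a set, so $\#E_k\le N(Y,\varepsilon_k)$. By maximality, every point of $Y$ is within $2\varepsilon_k$ of $E_k$. Hence $E=\bigcup_kE_k$ is dense in $Y$.

Give each $x\in E_{k+1}$ a *parent* $p_k(x)$, namely a nearest point of $E_k$. Thus $p_k$ fixes $E_k$. List $E_0$ in any order. Having listed $E_k$, list $E_{k+1}$ by taking the children of the first point of $E_k$, then the children of the second, and so on. Let $i_k(x)\in\{1,\dots,\#E_k\}$ be the position of $x$ in the list of $E_k$. For $x,y\in E_{k+1}$, we then have
$$i_k(p_k(x))<i_k(p_k(y))\quad\Longrightarrow\quad i_{k+1}(x)<i_{k+1}(y).\tag{4}$$

Each $x\in E$ has a unique sequence of *ancestors* $x_k\in E_k$ such that
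$$x_k=p_k(x_{k+1})\ \text{ for all }k,\qquad x_k=x\ \text{ for large }k.\tag{5}$$
They satisfy
$$\rho(x,x_k)\le\sum_{j\ge k}2\varepsilon_j=4\varepsilon_k.\tag{6}$$

**Step 2: the timetable.** The curve will visit $x\in E$ at time
$$\tau(x)=\sum_{k\ge0}i_k(x_k)\,\varepsilon_k^d.\tag{7}$$
These times are bounded by $\sum_kN(Y,\varepsilon_k)\varepsilon_k^d$, which is finite by (D).

Let $x\ne y$ be points of $E$, and let $k$ be the first index with $x_k\ne y_k$. Say $i_k(x_k)<i_k(y_k)$. By (4) and (5), $i_j(x_j)<i_j(y_j)$ for all $j\ge k$. Hence
$$\tau(y)-\tau(x)\ge\varepsilon_k^d.$$
If $k\ge1$, then $x_{k-1}=y_{k-1}$, and (6) gives $\rho(x,y)\le8\varepsilon_{k-1}=16\varepsilon_k$. If $k=0$, we use $\rho(x,y)\le\operatorname{diam}Y$. With $H=\max\{16,\operatorname{diam}Y/\varepsilon_0\}$, both cases give
$$\rho(x,y)\le H\varepsilon_k\le H|\tau(x)-\tau(y)|^{1/d}.$$
So $f(\tau(x))=x$ defines a $1/d$-Hölder map from $\tau(E)$ onto $E$. Since $X$ is complete, $f$ extends with the same constant to the compact set $A=\overline{\tau(E)}$. The image $f(A)$ is compact and contains $E$, so it contains $Y$.

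**Step 3: filling the gaps.** Let $C$ be the quasiconvexity constant and $I=[\min A,\max A]$. For each component $(a,b)$ of $I\setminus A$, define $f$ on $[a,b]$ to be a constant-speed path from $f(a)$ to $f(b)$ of length at most $CH(b-a)^{1/d}$. Since $d\ge1$, for $s,t\in[a,b]$ we have
$$\rho(f(s),f(t))\le CH(b-a)^{1/d}\,\frac{|s-t|}{b-a}\le CH|s-t|^{1/d}.$$

Now take any $s<t$ in $I$. If $[s,t]$ misses $A$, this estimate applies directly. Otherwise, split $[s,t]$ at the first and last points of $A\cap[s,t]$. Each of the three pieces either has both endpoints in $A$ or lies in the closure of one gap. Hence $\rho(f(s),f(t))\le3CH|s-t|^{1/d}$. Composing $f$ with an affine map from $[0,1]$ onto $I$ finishes the proof. ∎

## 4. Consequences

**Corollary 3.** *Let $1\le d<2$ and let $K$ be the set in (1). A subset $Y\subset K$ lies in a $1/d$-Hölder curve in $\mathbb R^2$ if and only if it satisfies (D).*

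*Proof.* Sufficiency is Theorem 2. Conversely, suppose that $Y$ lies in a $1/d$-Hölder curve, and let $m_k$ be the number of $k$-cells that this curve meets. Put $\varepsilon_j=r_12^{-j}$ for $j\ge0$.

For the indices $j$ with $r_{k+1}<\varepsilon_j\le r_k$, fact (a) gives $N(Y,\varepsilon_j)\le m_k$. The sum of $\varepsilon_j^d$ over these indices is at most $2r_k^d$. So by (3),
$$\sum_jN(Y,\varepsilon_j)\,\varepsilon_j^d\le2\sum_km_kr_k^d<\infty.\qquad∎$$

**Remarks.** The following two complements, noted in [BZ], also hold for our construction.

1. The upper box dimension of $K$ is exactly $d$. It is at most $d$ because $N(K,\varepsilon)\varepsilon^d\to0$. If it were smaller, then $K$ would satisfy (D) and would lie in a $1/d$-Hölder curve.
2. Theorem 1 holds in $\mathbb R^\nu$ for $1\le d<\nu$. In Section 2, replace $\{0,1\}^2$ by $\{0,1\}^\nu$, squares by cubes, and $4$ by $2^\nu$.

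## References

Theorem numbers refer to the arXiv versions.

[BK] R. Balka and T. Keleti, *Lipschitz images and dimensions*, Adv. Math. 446 (2024), 109669; arXiv:2308.02639.

[BNV] M. Badger, L. Naples and V. Vellis, *Hölder curves and parameterizations in the Analyst's Traveling Salesman theorem*, Adv. Math. 349 (2019); arXiv:1806.01197.

[BV] M. Badger and V. Vellis, *Geometry of measures in real dimensions via Hölder parameterizations*, J. Geom. Anal. 29 (2019); arXiv:1706.07846.

[BZ] Z. M. Balogh and R. Züst, *Box-counting by Hölder's traveling salesman*, Arch. Math. 114 (2020); arXiv:1907.05227.

[IV] O. Ivrii and T. Vu, *Intersections of fractal sets with rectifiable curves*, preprint (2026), arXiv:2610.41510.

[J] P. W. Jones, *Rectifiable sets and the traveling salesman problem*, Invent. Math. 102 (1990), 1–15.

[MM] M. A. Martín and P. Mattila, *Hausdorff measures, Hölder continuous maps and self-similar fractals*, Math. Proc. Cambridge Philos. Soc. 114 (1993), 37–42.
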